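\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\vn}{VN}
\DeclareMathOperator{\sep}{Sep}
\newcommand\nph{\varphi}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\fk}[1]{\mathfrak{#1}}

\begin{document}

\title[Transference of multiplicity and closability]
{Transference of multiplicity and closability: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Shulman, Todorov and Turowska proved that a closed subset $E$ of a second
countable locally compact group $G$ is an $M$-set, an $M_1$-set or an $M_0$-set
precisely when $E^*=\{(s,t):ts^{-1}\in E\}$ has the corresponding operator
property. We give a short proof of their theorem which treats the three cases
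together. It uses two operations: cutting an operator down to a compact set,
and pushing it forward along the map $(s,t)\mapsto ts^{-1}$. The same operations
yield their transference theorem for closable multipliers, with no
approximation hypothesis on $G$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s_intro}

Since the work of W. B. Arveson \cite{arveson}, exceptional subsets $E$ of a
locally compact group $G$ have been studied through the operators on $L^2(G)$
that are supported on
$$E^*=\{(s,t)\in G\times G: ts^{-1}\in E\}.$$
For sets of multiplicity, which M. Bo\.zejko \cite{bozejko} carried over to
non-commutative groups, the relevant operators are the compact ones.
When $G$ is compact and abelian, this was shown by J. Froelich \cite{f} for
$M$-sets, and by V. S. Shulman, I. G. Todorov and L. Turowska \cite{stt} for
$M_1$-sets. In \cite[Theorems 3.11 and 3.14]{main}, the latter authors proved
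that, for every second countable $G$, a closed set $E$ is an $M$-set
(resp. an $M_1$-set, an $M_0$-set) if and only if $E^*$ is an operator $M$-set
(resp. $M_1$-set, $M_0$-set). They also showed that the compact operators can
be replaced here by either of two larger spaces, $\cl A$ and $\cl R$.
Transference was later extended to ideals of the Fourier algebra in \cite{tt},
and to reduced spectral synthesis in \cite{red}.

The proof in \cite{main} is organised around a symbolic calculus, that is, a
family of maps $E_\nph:\cl B(L^2(G))\to\vn(G)$. Their construction and their
action on $\cl R$ are obtained from the theory of Herz-Schur multipliers and the
representation theorem for Schur multipliers. The Stone-von Neumann Theorem
relates $C_r^*(G)$ to the compact operators, and a density theorem from operator
synthesis shows that the maps $E_\nph$ separate operators. The $M_0$-sets
receive a separate treatment, through measurable families of measures.

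In Section \ref{s_m} we prove the full theorem without these tools (see Theorem
\ref{th_main}). The simplification comes from three observations. First, every
operator in $\cl R$ becomes compact when cut down to a compact rectangle, so
the only operators whose images have to be located in $C_r^*(G)$ are the
Hilbert-Schmidt ones. Second, on kernels and on measures the passage to $\vn(G)$
is just the push-forward along $(s,t)\mapsto ts^{-1}$. This gives both the
membership in $C_r^*(G)$ and the case of $M_0$-sets. Third, a push-forward
preserves total mass, so it is non-zero as soon as the rectangle carries
non-zero mass. What remains is Parseval's identity, Fubini's Theorem and a finite
covering argument. Beyond the basic properties of the Fourier algebra, the
proof quotes one result, the description (\ref{eq_min}) of minimal
masa-bimodules. That result does not involve groups, is also used in
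\cite{main}, and is needed only for $M_1$-sets.

Several ingredients are taken from earlier work. Our push-forward is the map
$E_\nph$ of \cite{main} with $\nph$ the characteristic function of a compact
rectangle; the rest of the calculus is neither used nor reproved. The idea of
producing compact operators by a cut-off, and the reduction to translations in
the $M_1$ case, also come from \cite{main}. The functions $\tilde u$ of Lemma
\ref{l_par} appear in \cite{akt}, and the factorisation in its proof is the
familiar one from the theory of Herz-Schur multipliers \cite{bf}, \cite{j}.
Locally compact operators are borrowed from coarse geometry (see \cite{roe}).

In Section \ref{s_cl} we observe that the two operations intertwine
multiplication by a function $\psi$ on $G$ with Schur multiplication by
$\psi(ts^{-1})$. Hence one of these maps is closable exactly when the other is.
This is \cite[Theorem 6.4]{main}, where $G$ was required to have an
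approximation property; here no such property is needed.

\section{Preliminaries}\label{s_prel}

This section fixes notation and lists the background that we use. All sets and
functions are Borel.

\subsection{The Fourier algebra}

Throughout, $G$ is a second countable locally compact group with left Haar
measure $m$. Its modular function $\Delta$ satisfies
\begin{equation}\label{eq_mod}
\int_G f(t)\,dt=\Delta(s)\int_G f(rs)\,dr,\qquad f\in L^1(G),\ s\in G.
\end{equation}
We write $(\lambda_r\xi)(t)=\xi(r^{-1}t)$ for $\xi\in L^2(G)$, and
$\lambda(\theta)=\int\lambda_r\,d\theta(r)$ for a complex measure $\theta$ on
$G$. The norm closure and the weak* closure of $\lambda(L^1(G))$ in
$\cl B=\cl B(L^2(G))$ are $C_r^*(G)$ and $\vn(G)$, respectively.

The Fourier algebra $A(G)$ consists of the functions
$u(r)=(\lambda_r\xi,\eta)$, where $\xi,\eta\in L^2(G)$, and $\|u\|$ is the
infimum of $\|\xi\|_2\|\eta\|_2$ over such representations. We use two facts from
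\cite{eymard}. The pairing $\langle F,u\rangle=(F\xi,\eta)$ identifies $\vn(G)$
with $A(G)^*$; in particular, $\langle\lambda(\theta),u\rangle=\int u\,d\theta$.
For each compact subset of $G$, some $u\in A(G)$ equals $1$ on it.

For a closed set $E\subseteq G$, the ideal $I(E)$ consists of the functions in
$A(G)$ that vanish on $E$, and $J(E)$ is the closure of the set of those that
vanish on a neighbourhood of $E$. The complex measures concentrated on $E$ form
the space $M(E)$.

\subsection{Kernels, measures and masa-bimodules}

A subset of $G\times G$ is \emph{marginally null} if it lies in
$(Z\times G)\cup(G\times Z)$ for some $Z$ with $m(Z)=0$. The predual
$\Gamma=L^2(G)\hat\otimes L^2(G)$ of $\cl B$ is the space of functions
$$h(s,t)=\sum_{i=1}^\infty f_i(s)g_i(t),\qquad
\sum_{i=1}^\infty\|f_i\|_2\|g_i\|_2<\infty,$$
taken modulo marginally null sets, with the pairing
$\langle T,h\rangle=\sum_i(Tf_i,\bar g_i)$. It is also the dual of the space
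$\cl K$ of compact operators on $L^2(G)$. Let $\cl D$ be the algebra of
multiplications by functions in $L^\infty(G)$, and let $P(\alpha)\in\cl D$ be the
multiplication by $\chi_\alpha$. Note that
\begin{equation}\label{eq_mult}
\langle T,\chi_{\alpha\times\beta}h\rangle=\langle P(\beta)TP(\alpha),h\rangle,
\qquad T\in\cl B,\ h\in\Gamma.
\end{equation}

In kernels and measures we always write the input variable first. Thus the
Hilbert-Schmidt operator with kernel $k\in L^2(G\times G)$ is given by
$\langle T_k,h\rangle=\iint kh\,ds\,dt$. A complex measure $\sigma$ on $G\times G$
is an \emph{Arveson measure} if both marginals of $|\sigma|$ are at most $cm$
for some constant $c$. In this case marginally null sets are $|\sigma|$-null,
and the Cauchy-Schwarz inequality gives
$\int|f(s)g(t)|\,d|\sigma|\le c\|f\|_2\|g\|_2$. Integration against $\sigma$ is
therefore a bounded functional on $\Gamma$. It is the \emph{pseudo-integral
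operator} $T_\sigma\in\cl B$ of \cite{arveson}:
$$\langle T_\sigma,h\rangle=\int h\,d\sigma,\qquad h\in\Gamma.$$
Testing on compact rectangles shows that $T_\sigma=0$ only if $\sigma=0$.

Let $\kappa\subseteq G\times G$ be closed. An operator $T$ is \emph{supported} on
$\kappa$ if $P(\beta)TP(\alpha)=0$ whenever $(\alpha\times\beta)\cap\kappa$ is
marginally null. After removing null sets from $\alpha$ and $\beta$, it is enough
to test rectangles disjoint from $\kappa$. The operators supported on $\kappa$
form the space $\fk M_{\max}(\kappa)$. Among the weak* closed $\cl D$-bimodules
whose support is $\kappa$ there is a smallest one, $\fk M_{\min}(\kappa)$, and by
\cite[Theorem 4.4]{st1},
\begin{equation}\label{eq_min}
\fk M_{\min}(\kappa)=
\{h\in\Gamma: h=0\text{ on $\kappa$ outside a marginally null set}\}^\perp.
\end{equation}
Finally, we set
$$\fk P(\kappa)=\{T_\sigma:\sigma\text{ is an Arveson measure and }
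|\sigma|(\kappa^c)=0\}.$$
In \cite{main} the last condition is phrased in terms of the support of
$\sigma$: up to a marginally null set, $\kappa^c$ is covered by countably many
rectangles, on every subrectangle of which $\sigma$ vanishes. This is the same
condition, because such rectangles are $|\sigma|$-null and the open set
$\kappa^c$ is a countable union of rectangles.

\subsection{Schur multipliers}

For a function $\nph$ on $G\times G$, put $S_\nph(T_k)=T_{\nph k}$ whenever $k$ and
$\nph k$ belong to $L^2(G\times G)$. This is a densely defined map on $\cl K$, and
$\nph$ is a \emph{Schur multiplier} if the map is bounded in the operator norm.
The second dual of its extension to $\cl K$ is then a $\cl D$-bimodule map on
$\cl B$, again written $S_\nph$, which leaves $\cl K$ invariant. The two spaces
considered in \cite{main} are
\begin{align*}
\cl A&=\overline{\rm span}\,\{AFB: A,B\in\cl D,\ F\in C_r^*(G)\},\\
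\cl R&=\overline{\rm span}\,\{S_\nph(F):\nph\text{ is a Schur multiplier},\
F\in C_r^*(G)\},
\end{align*}
with closures in norm. The map $T\mapsto ATB$ is $S_\nph$ for an elementary tensor
$\nph$, so $\cl A\subseteq\cl R$.

\section{Multiplicity and operator multiplicity}\label{s_m}

In this section $E$ is a closed subset of $G$. We write $q(s,t)=ts^{-1}$, so that
$E^*=q^{-1}(E)$.

\subsection{The three kinds of multiplicity}

To handle all cases at once, set
$$\begin{array}{lll}
\fk X_0(E)=\lambda(M(E)),\quad & \fk X_1(E)=I(E)^\perp,\quad &
\fk X_2(E)=J(E)^\perp,\\[3pt]
\fk M_0(E^*)=\fk P(E^*),\quad & \fk M_1(E^*)=\fk M_{\min}(E^*),\quad &
\fk M_2(E^*)=\fk M_{\max}(E^*),
\end{array}$$
where the annihilators in the first row are taken in $\vn(G)$.

\begin{definition}[\cite{bozejko}, \cite{stt}, \cite{main}]
Let $j\in\{0,1,2\}$. The set $E$ is an \emph{$M_j$-set} if
$C_r^*(G)\cap\fk X_j(E)\ne\{0\}$. The set $E^*$ is an \emph{operator $M_j$-set} if
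$\cl K\cap\fk M_j(E^*)\ne\{0\}$.
\end{definition}

The index $2$ is only a convenience: the (operator) $M_2$-sets are the usual
(operator) $M$-sets.

\subsection{Cutting down}

Let $\cl L$ be the space of \emph{locally compact} operators, by which we mean
those $T\in\cl B$ for which $P(\beta)TP(\alpha)\in\cl K$ for all compact
$\alpha,\beta\subseteq G$. It is norm closed and contains $\cl K$.

\begin{lemma}\label{l_loc}
If $F\in C_r^*(G)$ and $\alpha\subseteq G$ is compact, then $FP(\alpha)\in\cl K$.
Consequently, $\cl R\subseteq\cl L$.
\end{lemma}

\begin{proof}
Let $f$ be a bounded function with compact support. By (\ref{eq_mod}), the
operator $\lambda(f)P(\alpha)$ has the kernel
\begin{equation}\label{eq_ker}
\chi_\alpha(s)\Delta(s)^{-1}f(ts^{-1}),
\end{equation}
which is bounded and compactly supported. It is thus a Hilbert-Schmidt operator,
and the first claim follows by density. If $\nph$ is a Schur multiplier, then
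$S_\nph(F)P(\alpha)=S_\nph(FP(\alpha))\in\cl K$, which gives the second.
\end{proof}

\begin{proposition}\label{p_cut}
If $F\in\fk X_j(E)$ and $\alpha\subseteq G$ is compact, then
$FP(\alpha)\in\fk M_j(E^*)$.
\end{proposition}

\begin{proof}
\emph{Case $j=0$.} Let $F=\lambda(\theta)$ with $\theta\in M(E)$, and let $\sigma$
be the image of $m|_\alpha\times\theta$ under the map $(s,r)\mapsto(s,rs)$. Then
$\sigma$ is concentrated on $E^*$. Since $m$ is left invariant, both marginals of
$|\sigma|$ are at most $\|\theta\|m$. Moreover, $FP(\alpha)=T_\sigma$, because
$$\langle FP(\alpha),f\otimes g\rangle
=\int_G\int_\alpha f(s)g(rs)\,ds\,d\theta(r)=\int f\otimes g\,d\sigma,
\qquad f,g\in L^2(G).$$

\emph{Case $j=1$.} For $r\in E$, the previous case and (\ref{eq_min}) give
$\lambda_rP(\alpha)\in\fk P(E^*)\subseteq\fk M_{\min}(E^*)$. By the Bipolar
Theorem, $I(E)^\perp$ is the weak* closed span of $\{\lambda_r:r\in E\}$. As
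$\fk M_{\min}(E^*)$ is weak* closed, the claim follows.

\emph{Case $j=2$} (cf. \cite[Lemma 4.1]{lt}). Let $K\times L$ be a compact
rectangle disjoint from $E^*$. The function $r\mapsto(\lambda_r\chi_K,\chi_L)$
vanishes outside the compact set $LK^{-1}$, which does not meet $E$. It therefore
lies in $J(E)$, and $(F\chi_K,\chi_L)=0$. For any set $\gamma\subseteq G$, the
characteristic functions of the compact subsets of $\gamma$ span a dense
subspace of $L^2(\gamma)$. Hence $F$ is supported on $E^*$, and so is
$FP(\alpha)$.
\end{proof}

\subsection{Pushing forward}

Fix compact sets $\alpha,\beta\subseteq G$. For $u\in A(G)$, put
$$\tilde u(s,t)=\chi_\alpha(s)\chi_\beta(t)\,u(ts^{-1}).$$

\begin{lemma}\label{l_par}
The assignment $u\mapsto\tilde u$ is a bounded linear map from $A(G)$ into
$\Gamma$.
\end{lemma}

\begin{proof}
Let $u(r)=(\lambda_r\xi,\eta)$, so that
$u(ts^{-1})=(\lambda_s^*\xi,\lambda_t^*\eta)$. Take an orthonormal basis $(e_i)$ of
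$L^2(G)$ and set
$$f_i(s)=\chi_\alpha(s)(\lambda_s^*\xi,e_i),\qquad
g_i(t)=\chi_\beta(t)(e_i,\lambda_t^*\eta).$$
By Parseval's identity, $\tilde u=\sum_if_i\otimes g_i$ at every point,
$\sum_i\|f_i\|_2^2=m(\alpha)\|\xi\|_2^2$ and
$\sum_i\|g_i\|_2^2=m(\beta)\|\eta\|_2^2$. Thus
$\|\tilde u\|_\Gamma\le(m(\alpha)m(\beta))^{1/2}\|u\|$.
\end{proof}

The adjoint of this map is the \emph{push-forward}
$Q=Q_{\alpha,\beta}:\cl B\to\vn(G)$,
$$\langle Q(T),u\rangle=\langle T,\tilde u\rangle,\qquad T\in\cl B,\ u\in A(G).$$
By (\ref{eq_mult}), $Q(T)=Q(P(\beta)TP(\alpha))$. If $\sigma$ is an Arveson measure,
then $\langle Q(T_\sigma),u\rangle=\int_{\alpha\times\beta}u\circ q\,d\sigma$; that
is,
\begin{equation}\label{eq_push}
Q(T_\sigma)=\lambda\big(q_*(\sigma|_{\alpha\times\beta})\big),
\end{equation}
where $q_*$ denotes the image measure. The same computation for a kernel
$k\in L^2(G\times G)$, followed by the substitution $t=rs$, gives
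\begin{equation}\label{eq_hs}
Q(T_k)=\lambda(k^\natural),\qquad\text{where}\quad
k^\natural(r)=\int_\alpha\chi_\beta(rs)k(s,rs)\Delta(s)\,ds.
\end{equation}
Here $k^\natural\in L^1(G)$, since $k$ is integrable over $\alpha\times\beta$.

\begin{proposition}\label{p_push}
Let $T\in\cl B$.

(i) \ \ If $(T\chi_\alpha,\chi_\beta)\ne0$, then $Q(T)\ne0$.

(ii) \ If $T\in\cl L$, then $Q(T)\in C_r^*(G)$.

(iii) If $T\in\fk M_j(E^*)$, then $Q(T)\in\fk X_j(E)$.
\end{proposition}

\begin{proof}
(i) Choose $u\in A(G)$ equal to $1$ on $\beta\alpha^{-1}$. Then
$\tilde u=\chi_\alpha\otimes\chi_\beta$, and so
$\langle Q(T),u\rangle=(T\chi_\alpha,\chi_\beta)$.

(ii) The compact operator $P(\beta)TP(\alpha)$ is a norm limit of Hilbert-Schmidt
operators. Now apply (\ref{eq_hs}) and the continuity of $Q$.

(iii) For $j=0$ this is immediate from (\ref{eq_push}). For $j=1$ it follows from
(\ref{eq_min}), since $\tilde u$ vanishes on $E^*$ when $u\in I(E)$.

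For $j=2$, suppose that $u\in A(G)$ vanishes on an open set $U\supseteq E$. The
open sets $q^{-1}(U)$ and $(E^*)^c$ cover the compact metrisable space
$\alpha\times\beta$. By the Lebesgue Number Lemma, there are finite partitions
$(\alpha_i)$ of $\alpha$ and $(\beta_l)$ of $\beta$ such that each
$\alpha_i\times\beta_l$ lies in one of these two sets. In the first case
$\chi_{\alpha_i\times\beta_l}\tilde u=0$, and in the second
$P(\beta_l)TP(\alpha_i)=0$. In view of (\ref{eq_mult}),
$$\langle Q(T),u\rangle
=\sum_{i,l}\langle T,\chi_{\alpha_i\times\beta_l}\tilde u\rangle=0.$$
Such functions $u$ are dense in $J(E)$.
\end{proof}

\subsection{The transference theorem}

The equivalence of (i)--(iv) below is \cite[Theorem 3.11]{main} when $j=1,2$,
and \cite[Theorem 3.14]{main} when $j=0$.

\begin{theorem}\label{th_main}
Let $G$ be a second countable locally compact group, let $E\subseteq G$ be
closed, and let $j\in\{0,1,2\}$. The following are equivalent:

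(i) \ \ $E$ is an $M_j$-set;

(ii) \ $E^*$ is an operator $M_j$-set;

(iii) $\cl A\cap\fk M_j(E^*)\ne\{0\}$;

(iv) $\cl R\cap\fk M_j(E^*)\ne\{0\}$;

(v) \ $\cl L\cap\fk M_j(E^*)\ne\{0\}$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) and (i)$\Rightarrow$(iii). Let
$0\ne F\in C_r^*(G)\cap\fk X_j(E)$, and choose a compact set $\alpha$ with
$FP(\alpha)\ne0$. This operator lies in $\cl A$ by definition, in $\cl K$ by Lemma
\ref{l_loc}, and in $\fk M_j(E^*)$ by Proposition \ref{p_cut}.

(ii)$\Rightarrow$(v) and (iii)$\Rightarrow$(iv)$\Rightarrow$(v) hold because
$\cl K\subseteq\cl L$ and $\cl A\subseteq\cl R\subseteq\cl L$.

(v)$\Rightarrow$(i). Let $0\ne T\in\cl L\cap\fk M_j(E^*)$. Characteristic functions
of compact sets span a dense subspace of $L^2(G)$, so
$(T\chi_\alpha,\chi_\beta)\ne0$ for some compact $\alpha$ and $\beta$. By
Proposition \ref{p_push}, $Q_{\alpha,\beta}(T)$ is a non-zero element of
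$C_r^*(G)\cap\fk X_j(E)$.
\end{proof}

\section{Closable multipliers}\label{s_cl}

Let $\psi:G\to\bb C$ be a Borel function and $\nph=\psi\circ q$. On
$C_r^*(G)$, consider the densely defined map
$$S_\psi(\lambda(f))=\lambda(\psi f),\qquad
f\in D(\psi)=\{f\in L^1(G):\psi f\in L^1(G)\}.$$
We compare it with the densely defined map $S_\nph$ on $\cl K$.

For a densely defined operator $S$, let $\sep(S)$ be the set of all $y$ such that
$(0,y)$ lies in the closure of the graph of $S$. By definition, $S$ is
\emph{closable} if $\sep(S)=\{0\}$. Let $D(S_\nph^*)\subseteq\Gamma$ be the domain of
the adjoint of $S_\nph$, and let $\cl W$ be its annihilator in $\cl B$. The
annihilator of the graph of $S_\nph$ consists of the pairs $(-S_\nph^*h,h)$ with
$h\in D(S_\nph^*)$, so the Hahn-Banach Theorem gives
\begin{equation}\label{eq_sep}
\sep(S_\nph)=\cl K\cap\cl W.
\end{equation}

\begin{lemma}\label{l_int}
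Let $\alpha,\beta\subseteq G$ be compact.

(i) \ If $F\in\sep(S_\psi)$, then $FP(\alpha)\in\cl K\cap\cl W$.

(ii) If $T\in\cl L\cap\cl W$, then $Q_{\alpha,\beta}(T)\in\sep(S_\psi)$.
\end{lemma}

\begin{proof}
(i) Take $f_n\in D(\psi)$ with $\lambda(f_n)\to0$ and $\lambda(\psi f_n)\to F$.
Truncation approximates $f_n$ and $\psi f_n$ simultaneously in $L^1(G)$, so we may
assume that both are bounded and compactly supported. By (\ref{eq_ker}),
$\lambda(f_n)P(\alpha)$ then lies in the domain of $S_\nph$, and
$$S_\nph\big(\lambda(f_n)P(\alpha)\big)=\lambda(\psi f_n)P(\alpha).$$
Hence $FP(\alpha)\in\sep(S_\nph)$, and (\ref{eq_sep}) applies.

(ii) If $h\in D(S_\nph^*)$ and $T_k$ is in the domain of $S_\nph$, then
$$\langle S_\nph(T_k),\chi_{\alpha\times\beta}h\rangle
=\langle P(\beta)T_kP(\alpha),S_\nph^*h\rangle,$$
so $\chi_{\alpha\times\beta}h\in D(S_\nph^*)$. By (\ref{eq_mult}), the compact operator
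$T'=P(\beta)TP(\alpha)$ therefore lies in $\cl W$. By (\ref{eq_sep}), there are
kernels $k_n$ with $T_{k_n}\to0$ and $T_{\nph k_n}\to T'$ in the operator norm.
Since $\nph(s,rs)=\psi(r)$, we have $(\nph k_n)^\natural=\psi k_n^\natural$; in
particular, $k_n^\natural\in D(\psi)$. Applying $Q$ and using (\ref{eq_hs}), we get
$\lambda(k_n^\natural)\to0$ and $\lambda(\psi k_n^\natural)\to Q(T')=Q(T)$.
\end{proof}

\begin{theorem}\label{th_cl}
Let $G$ be a second countable locally compact group and let $\psi$, $\nph$ and
$\cl W$ be as above. The following are equivalent:

(i) \ \ $S_\psi$ is closable;

(ii) \ $S_\nph$ is closable;

(iii) $\cl A\cap\cl W=\{0\}$;

(iv) $\cl R\cap\cl W=\{0\}$;

(v) \ $\cl L\cap\cl W=\{0\}$.
\end{theorem}

\begin{proof}
Suppose that (i) fails. Choose $F\in\sep(S_\psi)$ and a compact set $\alpha$ with
$FP(\alpha)\ne0$. By Lemma \ref{l_int} (i), this operator lies in
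$\cl K\cap\cl A\cap\cl W$, so all of (ii)--(v) fail.

Conversely, if one of (ii)--(v) fails, then $\cl L\cap\cl W$ contains a non-zero
operator $T$. Choose compact sets $\alpha$ and $\beta$ with
$(T\chi_\alpha,\chi_\beta)\ne0$. By Proposition \ref{p_push} (i) and Lemma
\ref{l_int} (ii), $Q_{\alpha,\beta}(T)$ is a non-zero element of $\sep(S_\psi)$, so
(i) fails.
\end{proof}

\end{document}
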